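\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[left=2.2cm,right=2.2cm,top=3cm,bottom=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\re}{Re}
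\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Sharp regularity thresholds for non-conservative weak solutions of the hydrostatic Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that any two smooth states of the hydrostatic Euler equations with the same momentum are connected by a bounded weak solution which lies in $L^q_tC^{\alpha/q}_x$ for all $1\le q<\infty$, where $\alpha<1$ is arbitrary. The range $s<2/q-1$ for $L^q_tH^s_x$ regularity obtained by Boutros, Markfelder and Titi [arXiv:2305.14505] is thereby replaced by $s<1/q$. The new range is optimal in the H\"older scale for $q\le3$, and no generalised product is needed.

For generalised weak solutions which satisfy the impermeability condition, we prove that the Onsager exponent is exactly $\frac12$. Energy is conserved above $\frac12$, where $\frac23$ was previously required, and there are dissipative solutions whose horizontal velocity is H\"older continuous with every exponent below $\frac12$. Finally, when the vertical velocity is square integrable, the proposed Onsager exponent $\frac12$ is not sharp: energy is conserved above $\frac{3-\sqrt5}{2}$.
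\end{abstract}

\noindent\textbf{Mathematics Subject Classification:} 76B03 (primary), 35Q35, 35D30, 35A02 (secondary)

\tableofcontents

\section{Introduction}

\subsection{Problems considered and context}

We study the hydrostatic Euler equations, or inviscid primitive equations,
\begin{equation}\label{HE}
\begin{aligned}
\partial_tu+\nabla_h\cdot(u\otimes u)+\partial_z(uw)+\nabla_hp&=0,\\
\partial_zp&=0,\\
\nabla_h\cdot u+\partial_zw&=0,
\end{aligned}
\end{equation}
for $(x,z)\in\T^2\times\T$ and $0<t<T$, where $\T=\R/\Z$. The horizontal velocity $u$ takes values in $\R^2$, the vertical velocity $w$ and the pressure $p$ are scalars, and $\nabla_h$ is the gradient in $x=(x_1,x_2)$. In the two-dimensional version of \eqref{HE}, both $x$ and $u$ are scalar.

Smooth solutions conserve the energy $\|u(t)\|_{L^2}^2$. Boutros, Markfelder and Titi gave sufficient conditions for weak solutions to do so in \cite{BMT1}, and they constructed non-conservative solutions with Sobolev regularity in \cite{BMT2}. They left the sharpness of their conditions open. We address three questions.
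\begin{itemize}
\item What is the optimal range of exponents in the main theorem of \cite{BMT2}, and can it be reached by weak solutions in the usual sense?
\item What is the Onsager exponent for the generalised weak solutions of \cite{BMT2}, under the physical boundary condition used in \cite{BMT1}?
\item Is the exponent $\frac12$, which \cite{BMT1} suggests for solutions with $w\in L^2$, sharp?
\end{itemize}

\subsection{Literature overview}

For the incompressible Euler equations the Onsager exponent is $\frac13$. Conservation above this value is due to Constantin, E and Titi \cite{CET}, see also \cite{DR}. Non-conservative solutions below it were constructed by Isett \cite{Isett}, using the convex integration method initiated in \cite{DS}, and in two dimensions by Giri and Radu \cite{GR}.

Solutions which are smooth outside a small set of times go back to \cite{BCV}. Cheskidov and Luo \cite{CL} obtained such Euler flows in $L^{3/2-}_tC^{1/3}_x\cap L^1_tC^{1-}_x$, with singular times of arbitrarily small dimension. De Rosa and Haffter \cite{DH} obtained uniformly H\"older continuous ones, with a bound on this dimension which exceeds $\frac12$.

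For \eqref{HE}, bounded nonunique weak solutions were constructed by Chiodaroli and Mich\'alek \cite{CM}. Bounded solutions which are admissible for the natural energy were obtained recently in \cite{BMT3}. Neither construction gives positive regularity. H\"older continuous solutions of the related three-dimensional Prandtl system were found in \cite{LX}.

The main theorem of \cite{BMT2} glues two smooth solutions of \eqref{HE} by a generalised weak solution. In the notation of section~\ref{sec:notation}, it satisfies
\begin{equation}\label{old}
\begin{gathered}
\ov u\in L^2(L^2)\cap L^{q_1}(H^{s_1}),\quad \wt u\in L^{q_2-}(L^2)\cap L^{q_3-}(H^{s_3}),\quad w\in L^{q_2'}(L^2)\cap L^{q_3'}(H^{-s_3}),\\
\text{where}\quad q_2>2,\qquad 1\le q_3\le q_1,\qquad 0<s_3<s_1<\tfrac2{q_1}-1 .
\end{gathered}
\end{equation}
On the conservation side, it is shown in \cite{BMT1} that each of the following conditions suffices:
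\begin{itemize}
\item $u\in L^3(B^\alpha_{3,\infty})$ with $\alpha>\frac23$, and $w|_{z=0}=0$;
\item $u\in L^4(B^\alpha_{4,\infty})$ with $\alpha>\frac12$, and $w\in L^2(L^2)$;
\item $u$ has regularity $\alpha$ and $w$ has regularity $\beta\in(-\frac13,\frac13)$, with $2\alpha+\beta>1$.
\end{itemize}
For further work on energy conservation for \eqref{HE} we refer to \cite{NTWZ}.

\subsection{Definitions and main results}

\subsubsection{Notation}\label{sec:notation}

\begin{itemize}
\item The barotropic and baroclinic parts of a function $F$ are $\ov F=\int_\T F\dd z$ and $\wt F=(F)^\sim=F-\ov F$.
\item We use two primitives of $\wt F$, namely $\cI F=\int_0^z\wt F\dd z'$ and $\cR F=(\cI F)^\sim$.
\item A \emph{state} is a smooth map $v:\T^3\to\R^2$ with $\nabla_h\cdot\ov v=0$.
\item We write $\e(\sigma)=\exp(2\pi i\sigma)$. A star denotes complex conjugation.
\item $\nabla$ is the gradient in $(x,z)$, and $\|\cdot\|$ is the supremum norm. We abbreviate $L^q((0,T);X(\T^3))$ to $L^q(X)$. The H\"older conjugate of $q$ is $q'$.
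\end{itemize}

\subsubsection{Classical and generalised weak solutions}

The second of the following notions is the one introduced in \cite{BMT2}.

\begin{definition}\label{def:weak}
Let $u\in L^2(L^2)$ and $p\in L^1(L^1)$.
\begin{enumerate}
\item The triple $(u,w,p)$ is a \emph{classical weak solution} if $w\in L^2(L^2)$ and \eqref{HE} holds in the sense of distributions.
\item It is a \emph{generalised weak solution} with regularity parameter $s>0$ if $w$ is a distribution, the series of spatial Fourier coefficients
\begin{equation}\label{product}
\widehat{uw}(\xi,t)\coloneqq\sum_{\xi'\in\Z^3}\widehat u(\xi-\xi',t)\,\widehat w(\xi',t),\qquad\xi\in\Z^3,
\end{equation}
converge and define an element $uw\in L^1(B^{-s}_{1,\infty})$, and \eqref{HE} holds in the sense of distributions.
\item A solution is \emph{impermeable} if $w=W[u]\coloneqq-\nabla_h\cdot\cI u$, that is, if $w|_{z=0}=0$.
\end{enumerate}
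\end{definition}

In all our results the series \eqref{product} converge absolutely, so the order of summation plays no role. Every weak solution conserves the mean of $u$, so only states of equal mean can be connected.

\subsubsection{Results for classical weak solutions}

\begin{theorem}\label{thm:main}
Let $T>0$ and $0<\alpha<1$, and let $v^0,v^1$ be states with the same mean. Then \eqref{HE} has a classical weak solution with $p=0$ and the following properties.
\begin{enumerate}
\item The velocity $u$ is weakly continuous in time, with $u(0)=v^0$ and $u(T)=v^1$.
\item We have $(u,w)\in L^\infty(L^\infty)\cap L^q(C^{\alpha/q})$ for all $1\le q<\infty$.
\item The solution is smooth outside a closed set of times of Hausdorff dimension at most $1-\alpha$.
\end{enumerate}
The same holds for the two-dimensional equations.
\end{theorem}

\begin{corollary}\label{cor:glue}
Suppose that two smooth solutions of \eqref{HE}, whose horizontal velocities have the same mean, are given on $[0,T/2]$ and $[T/2,T]$. Let $1\le q<\infty$ and $0<s<1/q$. Then there is a bounded classical weak solution with $(u,w)\in L^q(C^s)$ which agrees with the first on $[0,T/4)$ and with the second on $(3T/4,T]$. Moreover, every state is the initial datum of infinitely many non-conservative solutions in this class.
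\end{corollary}

\begin{proof}
For the first claim, apply Theorem~\ref{thm:main} on $[T/4,3T/4]$ with $\alpha=sq$. For the second, note that $u=\int v^0+(A\sin2\pi z,0)$, $w=p=0$ is a steady solution for each $A\in\R$. Connect $v^0$ to one of these flows, stay there for a while, and then pass to another one with a different energy.
\end{proof}

\begin{remark}
The constraints in \eqref{old} imply $s_1<1/q_1$. Hence Corollary~\ref{cor:glue} contains the main theorem of \cite{BMT2} for all admissible parameters. Unlike \eqref{old}, it gives bounded energy and positive regularity for $q\ge2$, including the Onsager-critical space $L^3(C^{1/3-})$.
\end{remark}

\subsubsection{Results for generalised weak solutions}

\begin{theorem}\label{thm:gen}
Let $T>0$ and let $v^0,v^1$ be states with the same mean. Then \eqref{HE} has an impermeable generalised weak solution with regularity parameter $1$, with $u(0)=v^0$ and $u(T)=v^1$, and with the following properties.
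\begin{enumerate}
\item We have $\partial_t^i\partial_z^ju\in C([0,T];C^\alpha(\T^3))$ for all $\alpha<\frac12$ and all $i,j\ge0$.
\item Both $\ov u$ and $p$ are smooth, and the series \eqref{product} converge absolutely in $L^1(0,T)$.
\end{enumerate}
If the baroclinic part of $v^0$ is not identically zero and $u(T)$ is left free, then there are infinitely many such solutions with strictly decreasing energy.
\end{theorem}

\subsubsection{Results on energy conservation}

\begin{theorem}\label{thm:cons}
The energy of a generalised weak solution is constant, up to a null set of times, in each of the following cases.
\begin{itemize}
\item[(i)] The solution is impermeable and $u\in L^3(B^\alpha_{3,\infty})$ with $\alpha>\frac12$.
\item[(ii)] We have $w\in L^2(L^2)$ and $u\in L^4(B^\alpha_{4,\infty})$ with $\alpha>\frac{3-\sqrt5}2=0.3819\ldots$
\item[(iii)] We have $u\in L^3(B^\alpha_{3,\infty})$ and $w\in L^3(B^\beta_{3,\infty})$, where
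\begin{equation}\label{curve}
\tfrac13<\alpha<1,\qquad\alpha+\beta>0,\qquad\alpha(\alpha+\beta)>(1-\alpha)(1-2\alpha).
\end{equation}
\item[(iv)] The solution is classical, $u$ is bounded, and $(u,w)\in L^q(B^s_{q,\infty})$ with $1<q\le3$ and $s>1/q$.
\end{itemize}
\end{theorem}

Cases (i)--(iii) improve the three criteria of \cite{BMT1} listed above. Case (iv) follows from the argument of \cite{CET} and is included for comparison with Theorem~\ref{thm:main}. Together the three theorems give two sharp thresholds.

\begin{corollary}
\begin{enumerate}
\item For impermeable generalised weak solutions with $u\in L^3(B^\alpha_{3,\infty})$, or with $u\in C^\alpha(\T^3\times[0,T])$, energy is conserved if $\alpha>\frac12$ and need not be conserved if $\alpha<\frac12$.
\item For bounded classical weak solutions with $(u,w)\in L^q(C^s)$ and $1<q\le3$, energy is conserved if $s>1/q$ and need not be conserved if $s<1/q$. The same is true for $L^q(H^s)$ when $1<q\le2$.
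\end{enumerate}
\end{corollary}

\begin{remark}
For every $s<\frac13$, \cite{GR} provides a nonzero $C^s$ solution of the two-dimensional Euler equations with compact support in time. It solves \eqref{HE} with $w=0$. So the threshold in $L^q(C^s)$ is $\max\{1/q,1/3\}$ for all $1<q\le\infty$. The same example shows that the optimal exponent in case (ii) lies in $[\frac13,\frac{3-\sqrt5}2]$. We do not determine it. We also do not claim that the solutions of Theorem~\ref{thm:main} are impermeable or satisfy an energy inequality.
\end{remark}

\subsection{Further remarks and outline of the paper}

The scheme behind Theorem~\ref{thm:main} does not superpose oscillations. At almost every time the solution is a single explicit flow, made of thin tilted layers which move with constant horizontal velocity. The iteration only fills the shrinking time intervals between such flows. Since these flows solve \eqref{HE} exactly, we need no local existence theory.

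Several ingredients have earlier sources. Confining the error to few times follows \cite{BCV,CL}. The splitting of the error into a horizontal and a vertical stress is taken from \cite{BMT2}. So is the cancellation of the vertical stress by a small horizontal wave and a large vertical wave, which we use for Theorem~\ref{thm:gen}. Descriptions of hydrostatic flows by layers and kinetic equations are classical \cite{Zakharov,Brenier}, and the change of variables in section~\ref{sec:straight} is the Howarth--Dorodnitsyn transformation \cite{Howarth}. The slowly growing speeds act as an in-approximation in the sense of \cite{MS}. For other uses of absolutely convergent products in convex integration see \cite{Gismondi} and its references.

In section~\ref{sec:ind} we state the inductive proposition and deduce Theorem~\ref{thm:main}. The proposition is proved in sections~\ref{sec:prelim}--\ref{sec:coarse}. Theorem~\ref{thm:gen} is proved in section~\ref{sec:gen} and Theorem~\ref{thm:cons} in section~\ref{sec:cons}. These last two sections are independent of the others and have their own notation.

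\section{The inductive proposition}\label{sec:ind}

In sections~\ref{sec:ind}--\ref{sec:coarse} we identify $\R^2$ with $\mathbb C$. A dot still denotes the real scalar product. For a slope $\nu\in\R$ we put
\[
\nabla_\nu=(\partial_1+\nu\partial_z,\partial_2),\qquad D=\tfrac12(\partial_1-i\partial_2),\qquad D_\nu=D+\tfrac\nu2\partial_z .
\]
Then $V\cdot\nabla_\nu=VD_\nu+V^*D_\nu^*$ for $V\in\mathbb C$, where $D_\nu^*$ is $D_\nu$ with conjugated coefficients. We use the seminorms
\[
[F]=\|\nabla^2\cR F\|+\|\nabla_h\ov F\|,\qquad\|F\|_*=\|\cR F\|+\|D^{-1}\ov F\|.
\]
The second is defined for $F$ of mean zero, and $D^{-1}$ is the mean-free inverse. Note that $\|\nabla F\|\lesssim[F]$.

For a real function $f(x,z,\sigma)$ of an additional variable $\sigma\in\T$, we write $f_j=\int_\T f\,\e(j\sigma)\dd\sigma$. A smooth real function $F(x,\sigma)$ is called \emph{balanced} if, for each $\xi=|\xi|\e(\sigma_\xi)\in\Z^2\setminus\{0\}$, the horizontal Fourier coefficient $\widehat F(\xi,\sigma_\xi+\sigma)$ is odd in $\sigma$.

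\begin{definition}
A \emph{representation} of a state $v$ is a triple $(r,\nu,f)$, where $r>0$, $\nu\in\R$, and $f>0$ is a smooth function on $\T^3\times\T$ such that $f_0=1$, $rf_1=v$ and $\ov f$ is balanced. Its \emph{drift} is
\[
\cT(r,\nu,f)=-r^2D_\nu f_2+\partial_z\big(v\,\nabla_\nu\cdot\cR v\big).
\]
\end{definition}

One should think of $f$ as a distribution of particles with horizontal velocity $r\e(\sigma)$ which move along planes of slope $\nu$. The drift is the resulting rate of change of $v$.

Given $\alpha\in(0,1)$, we fix
\[
\kappa=\frac{1-\alpha}3,\qquad\delta=\frac{\kappa^2}{12},\qquad\gamma=c_0\delta,\qquad\tau(\lambda)=\lambda^{-1-5\delta},
\]
where $c_0\le\frac1{20}$ is a small absolute constant, chosen in section~\ref{sec:par}.

\begin{definition}
A \emph{gap of order $\lambda$} is an interval of length $\tau(\lambda)$ with states $u^0$ and $u^1$ of equal mean attached to its left and right endpoints. We require that $u^0$ has a representation $(r,\nu,f)$ in which $r\ge1$, $\nu$ is a dyadic rational with denominator at most $\lambda$, and
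\begin{align}
&\max\{r,\ |\nu|,\ \|\nabla_\nu\cR f\|\}\le2-\lambda^{-\gamma},\label{G1}\\
&\lambda^{-\gamma}\le f\le\lambda^\gamma,\qquad\|\partial_\sigma^2f\|\le\lambda^{3\gamma},\label{G2}\\
&[f]\le\lambda,\qquad[u^1]\le\lambda,\label{G3}\\
&\|u^1-u^0-\tau(\lambda)\cT(r,\nu,f)\|_*\le\tau(\lambda)\lambda^{-5\gamma}.\label{G4}
\end{align}
\end{definition}

Since $|f_j|\le1$, every gap satisfies, with absolute constants,
\begin{equation}\label{basic}
\|u^0\|\le2,\qquad\|\cT(r,\nu,f)\|_*\lesssim1,\qquad\|u^1-u^0\|_*\lesssim\tau(\lambda).
\end{equation}

\begin{proposition}\label{prop:ind}
Let $\lambda$ be sufficiently large, depending only on $\alpha$, and put
\[
\lambda'=\lambda^{1+\kappa+\delta},\qquad\lambda''=\lambda^{1+\delta/4}.
\]
Every gap of order $\lambda$ can be cut into finitely many intervals, with a state attached to each new endpoint, so that the following holds.
\begin{enumerate}
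\item Two of the intervals are gaps of order $\lambda''$.
\item Two of the intervals carry a smooth solution of \eqref{HE} with $p=0$ which connects the attached states. It satisfies $\|(u,w)\|\le C$ and $\|\nabla(u,w)\|\le\lambda'$, where $C$ is an absolute constant.
\item The other intervals are gaps of order $\lambda'$, and there are at most $\lambda^{11\delta}$ of them.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $v(t)$ be the affine path from $v^0$ to $v^1$, and let $\nu_0=1/\sqrt2$. At a nonzero frequency $(\xi,n)\in\Z^2\times\Z$, the symbol of $D_{\nu_0}$ has modulus $\gtrsim(1+|n|)^{-1}$. Since $\partial_tv$ has mean zero, there is a smooth mean-free $b$ with
\[
D_{\nu_0}b=\partial_z(v\,\nabla_{\nu_0}\cdot\cR v)-\partial_tv .
\]
Put $f=1+2\re\big(v\,\e(-\sigma)+b\,\e(-2\sigma)\big)$. The symmetry $(u,w)(t)\mapsto\epsilon(u,w)(\epsilon t)$ multiplies $v$ by $\epsilon$ and $b$ by $\epsilon^2$. We may therefore assume that $\frac12\le f\le2$ and $\|\nabla_{\nu_0}\cR f\|\le1$. As $\ov v$ and $D\ov b=-\partial_t\ov v$ are divergence-free, $\ov f$ is balanced by Lemma~\ref{lem:bal}. So $(1,\nu_0,f(t))$ represents $v(t)$, and its drift is $\partial_tv$.

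Take $\lambda$ large with $T/\tau(\lambda)\in\mathbb N$. Replace $\nu_0$ by a dyadic rational within distance $2/\lambda$ whose denominator is at most $\lambda$. Cut $[0,T]$ into intervals of length $\tau=\tau(\lambda)$ and attach $v(t)$ to each endpoint $t$. The left-hand side of \eqref{G4} is $O(\tau^2+\tau/\lambda)$, so these intervals are gaps of order $\lambda$. They form the family $\mathcal G_0$.

Applying Proposition~\ref{prop:ind} to all gaps in $\mathcal G_n$ produces a family of gaps $\mathcal G_{n+1}$, together with intervals that carry smooth solutions. We call the latter good. Let $\lambda_J$ be the order of a gap $J$. For large $\lambda$,
\[
2(\lambda'')^{-\kappa}+\lambda^{11\delta}(\lambda')^{-\kappa}\le\lambda^{-\kappa}\big(2\lambda^{-\kappa\delta/4}+\lambda^{-\delta}\big)\le\tfrac12\lambda^{-\kappa}.
\]
Therefore
\begin{equation}\label{sum}
\sum_{J\in\mathcal G_n}|J|^\kappa\le\sum_{J\in\mathcal G_n}\lambda_J^{-\kappa}\lesssim2^{-n}.
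\end{equation}
The complement of the interiors of all good intervals is closed. For each $n$ it is covered by $\mathcal G_n$ and finitely many points, so its dimension is at most $\kappa$. Thus $(u,w)$ is defined for almost every $t$, and it is bounded and divergence-free. By interpolation, \eqref{sum} and the inequality $\alpha(1+2\kappa)\le1-\kappa$,
\[
\int_0^T\|(u,w)\|_{C^{\alpha/q}}^q\dd t\lesssim\sum_n\sum_{J\in\mathcal G_n}\lambda_J^{-1+\alpha(1+2\kappa)}<\infty .
\]

Let $\phi$ be smooth on $\T^3\times[0,T]$. For an interval $J=[t_-,t_+]$ with attached states $u^0,u^1$, put $B(J)=\int u^1\cdot\phi(t_+)-\int u^0\cdot\phi(t_-)$. The integral of
\[
u\cdot\partial_t\phi+u\otimes u:\nabla_h\phi+w\,u\cdot\partial_z\phi
\]
over the times not covered by $\mathcal G_n$ equals $B([0,T])-\sum_{J\in\mathcal G_n}B(J)$. By \eqref{basic} we have $|B(J)|\le C_\phi|J|$ for every gap, so the sum tends to zero. This is the weak form of \eqref{HE} with $p=0$ and with the prescribed values at $t=0$ and $t=T$. It also gives weak continuity, after changing $u$ on a null set of times.

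All steps preserve independence of $x_2$. In two dimensions we therefore apply the construction to the data $(v^0,0)$ and $(v^1,0)$, and discard the second component of $u$.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

\subsection{The parameters}\label{sec:par}

We write $\tau,\tau',\tau''$ for $\tau(\lambda),\tau(\lambda'),\tau(\lambda'')$. The mollification frequency is $L=\lambda^{1+3\delta}$. The frequency $\Lambda$ of the layers and the slope increment $a$ are the integer powers of two with
\[
\lambda^{1+\kappa}\le\Lambda<2\lambda^{1+\kappa},\qquad\lambda^{-3\gamma}\le a<2\lambda^{-3\gamma}.
\]
Since $\kappa\ge36\delta$, we have the following relations, which we use without further comment:
\begin{gather*}
\tau L=\lambda^{-2\delta},\qquad\lambda/L=\lambda^{-3\delta},\qquad\lambda/L^2=\tau\lambda^{-\delta},\qquad\tau^2L^3=\lambda^{1-\delta},\\
\lambda^{-\delta/2}\le\tau''/\tau\le\lambda^{-\delta/4},\qquad\Lambda^{-1}\le\tau\lambda^{-3\delta},\qquad\tau'\Lambda\le\lambda^{-2\delta}.
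\end{gather*}
Until the end of section~\ref{sec:coarse}, $X\lesssim Y$ and $X=O(Y)$ mean $|X|\le CY$, while $X\preceq Y$ means $X\le\lambda^{C\gamma}Y$. Here $C$ is an absolute constant. Only finitely many such constants occur, and we choose $c_0$ so that $C\gamma\le\delta/4$ for all of them. We always assume that $\lambda$ is large in terms of $\alpha$.

\subsection{Fourier estimates}

Let $\varphi\ge0$ be a radial Schwartz function on $\R^3$ with integral one, whose Fourier transform is supported in the unit ball. Let $M$ be convolution with $L^3\varphi(L\,\cdot)$. We say that a function has \emph{degree at most $L$} if its frequencies in $(x,z)$ have modulus at most $L$.

\begin{lemma}\label{lem:F}
\begin{itemize}
\item[(a)] We have $\|F-MF\|_*\lesssim L^{-2}[F]$ and $\|F-MF\|+\|\nabla\cR(F-MF)\|\lesssim L^{-1}[F]$.
\item[(b)] If $F$ has mean zero and degree at most $L$, then $\|F\|+\|\nabla\cR F\|\lesssim L\|F\|_*$ and $[F]\lesssim L^2\|F\|_*$.
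\item[(c)] If $F$ has no vertical frequency of modulus less than $\Lambda/2$, then $\|\cR F\|\lesssim\Lambda^{-1}\|F\|$.
\item[(d)] Let $|\nu|\le2$ and $\mathbf D=(\nabla_\nu,a\partial_z)$. If $F$ has degree at most $L$ and $\ov F=0$, then the mean-free solution of $\mathbf D\cdot\mathbf D\phi=F$ satisfies $\|\mathbf D^2\phi\|\lesssim\|F\|\log\lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from Taylor's formula, except for the term
\[
D^{-1}(1-M)\ov F=4\Delta_h^{-1}(1-M)D^*\ov F .
\]
The function $(1-\widehat\varphi(\xi,0))/|\xi|^2$ is smooth and equals $|\xi|^{-2}$ for $|\xi|\ge1$. It is therefore the Fourier transform of an integrable function, and by scaling $\Delta_h^{-1}(1-M)$ has norm $O(L^{-2})$ on mean-free bounded functions of $x$. Part (b) is Bernstein's inequality, and part (c) is its standard converse for high frequencies.

In (d) the symbol is $\zeta\otimes\zeta/|\zeta|^2$, where $\zeta=(\xi_1+\nu n,\xi_2,an)$ and $a\le|\zeta|\lesssim L$. Split it into $O(\log\lambda)$ smooth dyadic pieces in $|\zeta|$. The $L^1$ norm of a kernel is unchanged by a linear change of the frequency variable, so each piece has a kernel with $L^1$ norm $O(1)$.
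\end{proof}

\subsection{Balanced functions}

\begin{lemma}\label{lem:bal}
Balanced functions form a linear space. It is invariant under convolution in $x$, under convolution in $\sigma$ with an even kernel, and under $F\mapsto F(x-c\,\e(\sigma),\sigma)$ for $c\in\R$. If $F$ is balanced, then
\begin{equation}\label{bal}
F_0\text{ is constant},\qquad\nabla_h\cdot F_1=0,\qquad\nabla_h\cdot DF_2=0.
\end{equation}
The converse holds if $F$ is a trigonometric polynomial of degree at most two in $\sigma$.
\end{lemma}

\begin{proof}
The three operations act on $\widehat F(\xi,\sigma_\xi+\sigma)$ by multiplication with a constant, by convolution with an even kernel, and by multiplication with the even function $\e(-c|\xi|\cos2\pi\sigma)$. Each of them preserves oddness. For $\xi\ne0$, the Fourier coefficients of $F_0$, $\nabla_h\cdot F_1$ and $\nabla_h\cdot DF_2$ are
\[
c_j|\xi|^j\int_\T\widehat F(\xi,\sigma_\xi+\sigma)\cos(2\pi j\sigma)\dd\sigma,\qquad j=0,1,2,
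\]
with $(c_j)=(1,2\pi i,-2\pi^2)$. This proves the remaining claims.
\end{proof}

\subsection{Restoring incompressibility}\label{sec:straight}

Let $\rho>0$ be smooth on $\T^3$ with $\ov\rho=1$, possibly depending on time. Put
\begin{equation}\label{Z}
\eta=\cR\rho,\qquad Z(x,z)=(x,z+\eta(x,z)).
\end{equation}
Then $Z$ is a diffeomorphism of $\T^3$ with Jacobian $1+\partial_z\eta=\rho$. If $G(x,z,\sigma)>0$ and $\ov{G_0}=1$, we take $\rho=G_0$ and define $\cS G=(G/\rho)\circ Z^{-1}$.

\begin{lemma}\label{lem:S}
We have $(\cS G)_0=1$ and $\ov{\cS G}=\ov G$. Moreover, for every first-order derivative $X$ in $(t,x,z)$ with constant coefficients,
\begin{align}
\cR\cS G&=\big((\cR G-\eta\,\ov G)\circ Z^{-1}\big)^\sim,\label{S1}\\
X\cR\cS G&=\big((X\cR G-\rho^{-1}G\,X\eta-\eta\,X\ov G)\circ Z^{-1}\big)^\sim.\label{S2}
\end{align}
\end{lemma}

\begin{proof}
The first claim is clear, and the second is a change of variables in $z$. Define $\psi$ by $\psi\circ Z=\cR G-\eta\ov G$. The $z$-derivative of the right-hand side is $G-\rho\ov G$. Hence $\partial_z\psi=\cS G-\ov G$, which is \eqref{S1}. The chain rule $X(\psi\circ Z)=(X\psi)\circ Z+(G/\rho-\ov G)X\eta$ then gives \eqref{S2}.
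\end{proof}

\subsection{Building blocks}

\begin{lemma}\label{lem:block}
Let $\Lambda\nu\in\Z$ and $\Theta=\Lambda(z-\nu x_1)$. Let $g>0$ be a smooth solution of $\partial_tg+r\e(\sigma)\cdot\nabla_\nu g=0$, and suppose that $\rho=g(t,x,z,\Theta)$ satisfies $\ov\rho=1$. Put $V=r\e(\Theta)$ and define $\eta,Z$ by \eqref{Z}. Then
\begin{equation}\label{block}
u\circ Z=V,\qquad w\circ Z=\partial_t\eta+V\cdot\nabla_\nu\eta+\nu\re V,\qquad p=0
\end{equation}
defines a smooth solution of \eqref{HE}.
\end{lemma}

\begin{proof}
We have $\nabla_\nu\Theta=0$. So the space-time vector field $Y=\partial_t+V\cdot\nabla_\nu$ is divergence-free and satisfies $YV=0$ and $Y\rho=0$. In particular $Y$ preserves the measure $\rho\dd t\dd x\dd z$. The map $(t,x,z)\mapsto(t,Z)$ sends this measure to Lebesgue measure, and it sends $Y$ to $\partial_t+u\cdot\nabla_h+w\partial_z$. The latter field is therefore divergence-free and annihilates $u$.
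\end{proof}

\section{Construction of the new flows}\label{sec:constr}

We now begin the proof of Proposition~\ref{prop:ind}. Let the gap be $[0,\tau]$, and write $\cT=\cT(r,\nu,f)$. By \eqref{G4} there are a horizontal stress $R_h(x)$ and a vertical stress $R_v(x,z)$ with $\ov{R_v}=0$ such that
\begin{equation}\label{stress}
u^1=u^0+\tau\cT+\tau(DR_h+\partial_zR_v),\qquad\|R_h\|+\|R_v\|\le\lambda^{-5\gamma}.
\end{equation}
Averaging in $z$ and using \eqref{bal}, we find $\nabla_h\cdot DR_h=0$. We put
\[
t_1=\tau'',\qquad t_2=\tau/2,\qquad t_3=\tau-\tau''.
\]

\subsection{The coarse flow}

Let $\nu_\pm=\nu\pm a$, and solve $\mathbf D\cdot\mathbf D\phi=MR_v$ as in Lemma~\ref{lem:F}(d). Define
\[
b^\pm=-\frac{\tau}{t_3-t_1}\big(MR_h+4\partial_zD^*_{\nu_\pm}\phi\big).
\]
Since $D_{\nu_+}D_{\nu_+}^*+D_{\nu_-}D_{\nu_-}^*=\frac12\mathbf D\cdot\mathbf D$, we have
\begin{equation}\label{control}
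\frac{t_3-t_1}2\big(D_{\nu_+}b^++D_{\nu_-}b^-\big)=-\tau M(DR_h+\partial_zR_v).
\end{equation}
Lemma~\ref{lem:F}(d) gives
\begin{equation}\label{bsize}
\|b^\pm\|\lesssim\lambda^{-2\gamma}\log\lambda,\qquad\|\nabla_\nu\cR b^\pm\|\lesssim\lambda^{-5\gamma}\log\lambda .
\end{equation}

Let $(\nu(t),b(t))$ equal $(\nu,0)$ on $[0,t_1)$, $(\nu_+,b^+)$ on $[t_1,t_2)$, and $(\nu_-,b^-)$ on $[t_2,t_3]$. On each of these intervals we solve
\[
\partial_tg+r\e(\sigma)\cdot\nabla_{\nu(t)}g=0,
\]
starting from $g(0)=Mf$. At $t_1$ we add $2r^{-2}\re(b^+\e(-2\sigma))$ to $g$, and at $t_2$ we add $2r^{-2}\re((b^--b^+)\e(-2\sigma))$. We take $g$ to be right-continuous. The jumps do not affect the density $g_0$ or the momentum $m=rg_1$, which satisfy
\begin{equation}\label{moments}
\partial_tg_0=-\nabla_{\nu(t)}\cdot m,\qquad\partial_tm=-r^2\big(D_{\nu(t)}g_2+D^*_{\nu(t)}g_0\big).
\end{equation}

\begin{lemma}\label{lem:g}
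The function $g(t)$ has degree at most $L$, its average $\ov g(t)$ is balanced, and $\ov{g_0}=1$. On each of the three intervals,
\begin{gather}
\tfrac12\lambda^{-\gamma}\le g\le2\lambda^\gamma,\qquad\|\nabla_{\nu(t)}\cR g\|\le2-\tfrac12\lambda^{-\gamma},\qquad\|\partial_t\cR g\|\le4,\qquad\|\cR g_0\|\le4\tau,\label{g1}\\
\|\nabla_{t,x,z}^i\partial_\sigma^jg\|\preceq L^i\qquad\text{for }i,j\le2.\label{g2}
\end{gather}
If $F$ is one of the functions $g_0-1$, $m-Mu^0$ and $r^2g_2-r^2Mf_2-b(t)$, then
\begin{equation}\label{frozen}
\|F\|+\|\nabla\cR F\|\preceq\tau L.
\end{equation}
\end{lemma}

\begin{proof}
The vertical averages of $Mf$ and of the two jumps are balanced. By Lemma~\ref{lem:bal}, so is $\ov g$. Hence $\ov{g_0}$ is constant, and it equals one by \eqref{moments}.

For fixed $\sigma$, the function $g$ is a sum of translates of $Mf$ and of the jumps which have already occurred. The first two bounds in \eqref{g1} therefore follow from \eqref{G1}, \eqref{G2}, \eqref{bsize} and $a\|\wt g\|\lesssim\lambda^{-2\gamma}$. The other two follow from the equation for $g$ and from $\cR g_0(0)=0$.

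The translation vectors and their $\sigma$-derivatives are $O(\tau)$. Each translated function $F'$ has degree at most $L$ and satisfies $\|F'\|+\|\partial_\sigma^2F'\|+\|\nabla\cR F'\|\preceq1$. Bernstein's inequality now gives \eqref{g2} and \eqref{frozen}.
\end{proof}

The \emph{coarse flow} is $u^c=r(\cS g)_1$. It is continuous in time, and $\ov{u^c}=\ov m$. So each $u^c(t)$ is a state with the same mean as $u^0$.

\subsection{The layered flow}

Let $r'=2-(\lambda')^{-\gamma}$, and let $P(\sigma)=\sum_{j\in\Z}(r/r')^{|j|}\e(j\sigma)$ be the Poisson kernel. As $1-r/r'\ge\frac14\lambda^{-\gamma}$, we have
\begin{equation}\label{P}
\tfrac18\lambda^{-\gamma}\le P\le8\lambda^\gamma,\qquad\|\partial_\sigma^2P\|\lesssim\lambda^{3\gamma}.
\end{equation}
Let $\ell$ be the least multiple of $\tau'$ with $\ell\ge\lambda^{2\delta}/\Lambda$. Then $\ell\le2\lambda^{2\delta}/\Lambda\le2\tau\lambda^{-\delta}$. For $t\in[t_1,t_3]$ we put
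\[
\theta(t)=\min\big\{1,\ \ell^{-1}\dist(t,\{t_1,t_2,t_3\})\big\},\qquad\Theta=\Lambda(z-\nu(t)x_1).
\]
The phase $\Theta$ is well defined modulo one, because $\Lambda\nu_\pm\in\Z$. With $*$ denoting convolution in $\sigma$, we define
\[
k=P(\sigma-\Theta)\,g(t,x,z,\Theta)-P*g,\qquad G=P*g+\theta k .
\]
Expand $P(\sigma-\sigma')g(t,x,z,\sigma')$ in a Fourier series in $\sigma'$. Its coefficients have degree at most $L$, and its constant term is $P*g$. Hence
\begin{equation}\label{high}
k\text{ has no vertical frequency of modulus less than }\Lambda/2 .
\end{equation}
In particular $\ov G=P*\ov g$ is balanced and $\ov{G_0}=1$. Since $G>0$, we can define the \emph{layered flow} by
\[
f'=\cS G,\qquad u'=r'f'_1 .
\]
Then $\ov{u'}=\ov m$, and $(r',\nu(t),f'(t))$ is a representation of the state $u'(t)$.

Where $\theta=0$ we have $u'=u^c$, so $u'$ is continuous in time. Where $\theta=1$ we have $G_0=g(t,x,z,\Theta)$ and $u'\circ Z=r\e(\Theta)$. There $u'$ is the horizontal velocity of the exact solution \eqref{block}.

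\subsection{The new intervals}

We cut $[0,\tau]$ into the following pieces:
\begin{itemize}
\item the \emph{outer intervals} $[0,t_1]$ and $[t_3,\tau]$;
\item the two \emph{plateaus}, on which $\theta=1$;
\item the \emph{short intervals}, obtained by cutting the four remaining intervals of length $\ell$ into pieces of length $\tau'$.
\end{itemize}
To each endpoint $t\in[t_1,t_3]$ we attach the state $u'(t)$. The number of short intervals is $4\ell/\tau'\le8\lambda^{3\delta}(\lambda')^{5\delta}\le\lambda^{11\delta}$.

\section{Estimates on the layered flow}\label{sec:fine}

In this section $t$ lies in $[t_1,t_2)$ or in $[t_2,t_3]$, and time derivatives are taken away from the corners of $\theta$. We write $\nu'=\nu(t)$ and $\cT'=\cT(r',\nu',f'(t))$. The functions $\rho$, $\eta$ and $Z$ are those associated with $G$.

\begin{lemma}\label{lem:fine}
We have
\begin{align}
\|\nabla_{\nu'}\cR(f'-P*g)\|&\preceq\lambda^{-2\delta},\label{f1}\\
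\|\partial_tu'-\cT'\|_*&\preceq\lambda^{-2\delta},\label{f2}\\
\|\nabla_{t,x,z}\nabla\cR f'\|+\|\nabla_{t,x,z}f'\|&\preceq\Lambda.\label{f3}
\end{align}
\end{lemma}

\begin{proof}
Let $X$ be $\partial_t$ or a component of $\nabla_{\nu'}$. Then $X\Theta=0$, so \eqref{g2} and \eqref{P} give
\[
\|X(\theta k)\|\preceq L+\ell^{-1}\lesssim\Lambda\lambda^{-2\delta},\qquad\|\nabla_{t,x,z}\nabla(\theta k)\|\preceq\Lambda^2 .
\]
By \eqref{high} and Lemma~\ref{lem:F}(c),
\begin{equation}\label{k}
\|\cR(\theta k)\|\preceq\Lambda^{-1},\qquad\|X\cR(\theta k)\|\preceq\lambda^{-2\delta},\qquad\|\nabla_{t,x,z}\nabla\cR(\theta k)\|\preceq\Lambda .
\end{equation}
Together with Lemma~\ref{lem:g}, this yields
\begin{equation}\label{Gb}
\begin{gathered}
\|\eta\|\lesssim\tau,\qquad\|X\eta\|\lesssim1,\qquad\|G\|+\|\rho^{-1}\|+\|\nabla_{t,x,z}\cR G\|\preceq1,\\
\|\nabla_{t,x,z}G\|+\|\nabla_{t,x,z}\nabla\cR G\|\preceq\Lambda .
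\end{gathered}
\end{equation}
In particular the first derivatives of $Z^{-1}$ are $\preceq1$. Differentiating the definition of $\cS G$ and formula \eqref{S2}, and using $\|\nabla_{t,x}^i\ov G\|\preceq L^i$, we obtain \eqref{f3}.

Next we apply \eqref{S2} to $X$. By Bernstein's inequality, composition with $Z^{-1}$ changes $X\cR g$ by $O(\tau L)$. Also $\|\eta X\ov G\|\preceq\tau L$. In view of \eqref{k}, we arrive at
\begin{equation}\label{slow}
\big\|X\cR f'-P*X\cR g+(f'\,X\cR g_0)^\sim\big\|\preceq\lambda^{-2\delta}.
\end{equation}
By \eqref{frozen} we have $\|\nabla\cR g_0\|\preceq\lambda^{-2\delta}$, so \eqref{f1} follows.

Now take $X=\partial_t$ in \eqref{slow}, multiply by $r'\e(\sigma)$ and integrate in $\sigma$. By \eqref{moments}, up to an error $\preceq\lambda^{-2\delta}$,
\[
\partial_t\cR u'=-r^2D_{\nu'}\cR g_2+(u'\,\nabla_{\nu'}\cdot\cR m)^\sim .
\]
Since $(r')^j(P*g)_j=r^jg_j$ for $j\ge0$, estimate \eqref{f1} shows that the right-hand side equals $\cR\cT'$ up to an error of the same kind. Finally $\ov{f'}=P*\ov g$, so $\partial_t\ov{u'}=-r^2D\ov{g_2}=\ov{\cT'}$ exactly. This proves \eqref{f2}.
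\end{proof}

\begin{lemma}\label{lem:short}
The plateaus satisfy item 2 of Proposition~\ref{prop:ind}, and the short intervals are gaps of order $\lambda'$.
\end{lemma}

\begin{proof}
By \eqref{Gb}, the solution \eqref{block} satisfies $\|(u,w)\|\lesssim1$ and $\|\nabla(u,w)\|\preceq\Lambda$. Any quantity which is $\preceq\Lambda$ is at most $\lambda'$.

For a short interval $[t,t+\tau']$ we use the representation $(r',\nu',f'(t))$. The slope $\nu'$ is dyadic with denominator at most $\lambda$. Condition \eqref{G1} follows from $|\nu'|\le|\nu|+a$, \eqref{g1} and \eqref{f1}. At each point, $f'$ is the convolution of $P$ with a probability measure on $\T$, so \eqref{P} gives \eqref{G2}. Condition \eqref{G3} follows from \eqref{f3}, which also gives $\|\partial_t\cT'\|_*\preceq\Lambda$. Hence, by \eqref{f2},
\[
\|u'(t+\tau')-u'(t)-\tau'\cT'(t)\|_*\preceq\tau'(\lambda^{-2\delta}+\tau'\Lambda).
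\]
So the left-hand side is at most $\tau'\lambda^{-\delta}\le\tau'(\lambda')^{-5\gamma}$, which is \eqref{G4}.
\end{proof}

\section{Estimates on the coarse flow}\label{sec:coarse}

It remains to treat the outer intervals. Here $\eta=\cR g_0$, and $Z$ is the associated map. The target values for the coarse flow are
\[
v(t_1)=u^0+\tau''\cT,\qquad v(t_3)=u^1-\tau''\cT=u^0+t_3\cT+\tau(DR_h+\partial_zR_v).
\]

\begin{lemma}\label{lem:coarse}
For $t\in\{t_1,t_3\}$ we have $[u^c(t)]\lesssim\lambda$ and $\|u^c(t)-v(t)\|_*\lesssim\tau\lambda^{-\delta}$.
\end{lemma}

\begin{proof}
Put $H=u^0\,\nabla_\nu\cdot\cR u^0$, so that $\cT=-r^2D_\nu f_2+\partial_zH$ and $\|\nabla H\|\lesssim\lambda$. We integrate \eqref{moments} over $[0,t]$ and insert \eqref{frozen}. The mean of the slope over $[0,t]$ is $\nu$, and the contribution of $b$ is given by \eqref{control}. Using also $\ov{g_0}=1$, we obtain
\begin{equation}\label{expand}
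m(t)=M\big(v(t)-t\,\partial_zH\big)+\epsilon_1,\qquad\eta(t)=-t\,\nabla_\nu\cdot\cR Mu^0+\epsilon_2 .
\end{equation}
Here $\epsilon_1$ and $\epsilon_2$ have degree at most $L$, and $\|\epsilon_1\|_*+\|\epsilon_2\|\preceq\tau^2L$.

If $F$ is $\cT$ or $\partial_zH$, then \eqref{G3} gives $[MF]\lesssim L\lambda$ and $\|F-MF\|_*\lesssim\lambda/L$. Applying Lemma~\ref{lem:F}(a) to $u^0,u^1$ and Bernstein's inequality to $\epsilon_1,\epsilon_2$, we deduce
\begin{equation}\label{m}
[m(t)]+\|\nabla^2\eta(t)\|\lesssim\lambda,\qquad\|m(t)-v(t)+t\,\partial_zH\|_*\lesssim\tau\lambda^{-\delta}.
\end{equation}
Moreover $\|m\|\lesssim1$, $\|\eta\|\lesssim\tau$ and $\|\nabla\eta\|\lesssim\tau L$.

By \eqref{S1}, $\cR u^c=(\Phi\circ Z^{-1})^\sim$ with $\Phi=\cR m-\eta\,\ov m$. The bounds above and $\|\nabla_h^2\ov m\|\lesssim L\lambda$ give
\[
\partial_z\Phi=\wt m+O(\tau L),\qquad\|\nabla^2\Phi\|\lesssim\lambda .
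\]
Furthermore $Z^{-1}(x,z)=(x,z-\eta')$, where $\eta'=\eta\circ Z^{-1}=\eta+O(\tau^2L)$, $\|\nabla\eta'\|\lesssim1$ and $\|\nabla^2\eta'\|\lesssim\lambda$. In the chain rule, $\nabla^2\eta'$ is multiplied only by $\partial_z\Phi$. Hence $\|\nabla^2\cR u^c\|\lesssim\lambda$. Taylor's formula, \eqref{frozen}, \eqref{expand} and Lemma~\ref{lem:F}(a) yield
\[
\Phi\circ Z^{-1}=\cR m-\eta\,m+O(\tau^2L)=\cR m+tH+O(\tau\lambda^{-\delta}).
\]
Since $\ov{u^c}=\ov m$, both claims now follow from \eqref{m}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ind}]
By Lemma~\ref{lem:short}, we only need to show that the outer intervals are gaps of order $\lambda''$. The states attached to $t_1$ and $t_3$ are $u^c(t_1)$ and $u^c(t_3)$. For large $\lambda$ we have $C\lambda\le\lambda''$ and
\[
C\tau\lambda^{-\delta}\le C\tau''\lambda^{-\delta/2}\le\tau''(\lambda'')^{-5\gamma}.
\]
So Lemma~\ref{lem:coarse} shows that $[0,t_1]$ is a gap of order $\lambda''$, with the representation $(r,\nu,f)$.

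For $[t_3,\tau]$ put $d=u^c(t_3)-u^0$. By \eqref{basic} and Lemma~\ref{lem:coarse}, $\|d\|_*\lesssim\tau$ and $[d]\lesssim\lambda$. Splitting $d=Md+(d-Md)$ and using Lemma~\ref{lem:F}, we find
\[
\|d\|+\|\nabla\cR d\|\lesssim\tau L+\lambda/L\lesssim\lambda^{-2\delta}.
\]
Let $f''=f+2r^{-1}\re(d\,\e(-\sigma))$. By Lemma~\ref{lem:bal}, $(r,\nu,f'')$ represents $u^c(t_3)$. The bounds on $d$ show that \eqref{G1}--\eqref{G3} hold with $\lambda''$ in place of $\lambda$. As $f''_2=f_2$, we also have $\|\cT(r,\nu,f'')-\cT\|_*\lesssim\lambda^{-2\delta}$. Thus \eqref{G4} follows from Lemma~\ref{lem:coarse}.
\end{proof}

\section{H\"older continuous generalised weak solutions}\label{sec:gen}

We return to real vectors. Theorem~\ref{thm:gen} rests on the following statement, in which only the vertically averaged equation is assumed.

\begin{proposition}\label{prop:h}
Let $v(x,z,t)$ and $p(x,t)$ be smooth for $0\le t\le T$, and assume that
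\begin{equation}\label{baro}
\partial_t\ov v+\nabla_h\cdot\ov{v\otimes v}+\nabla_hp=0,\qquad\nabla_h\cdot\ov v=0 .
\end{equation}
Assume also that $\Sigma=\ov{\wt v\otimes\wt v}$ is positive definite for $0<t<T$. Then there is a generalised weak solution $(u,W[u],p)$ with regularity parameter $1$ and with properties 1 and 2 of Theorem~\ref{thm:gen}, such that
\begin{equation}\label{class}
\ov u=\ov v,\qquad\ov{\wt u\otimes\wt u}=\Sigma,\qquad u=v\ \text{ at }t=0\text{ and }t=T.
\end{equation}
In particular, $u$ and $v$ have the same energy at all times.
\end{proposition}

\subsection{The inductive step}

Let $\mathcal A$ be the set of smooth $u$ which satisfy \eqref{class}. Put $F[u]=-\partial_t\cI u-\nabla_h\cdot\cI(u\otimes u)$. By \eqref{baro} and \eqref{class},
\begin{equation}\label{Feq}
\partial_tu+\nabla_h\cdot(u\otimes u)+\partial_zF[u]+\nabla_hp=0 .
\end{equation}
So our aim is to achieve $uW[u]=F[u]$.

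The function $\chi(z)=\e(z)-1$ has a single simple zero on $\T$, at $z=0$. Hence $\|\cI G/\chi\|\lesssim\|G\|$ for every bounded $G$. For $u\in\mathcal A$ the error
\[
S[u]=\chi^{-1}\big(F[u]-uW[u]\big)
\]
is therefore a smooth $\mathbb C^2$-valued function. We measure errors and products by
\begin{gather*}
|S|_n=\sum_{|\xi|\le n}\int_0^T|\widehat S(\xi,t)|\dd t,\\
\cB_\xi(G,G')=\int_0^T\sum_{\xi'}|\widehat G(\xi-\xi',t)|\,|\widehat{G'}(\xi',t)|\dd t\le T\|G\|\,\|G'\|.
\end{gather*}

\begin{lemma}\label{lem:step}
For $u\in\mathcal A$ and $n\ge3$ there is $u'\in\mathcal A$ such that, with $w=W[u]$, $w'=W[u']$ and an absolute constant $C$,
\begin{align}
\sup_t\|\partial_t^i\partial_z^j(u'-u)\|_{C^{1/2-1/n}}&\le2^{-n}&&\text{for }i,j\le n,\label{a}\\
|S[u']|_{n+1}&\le2^{-n},\label{b}\\
\cB_\xi(u'-u,w')+\cB_\xi(u,w'-w)&\le C|S[u]|_n+2^{-n}&&\text{for }|\xi|\le n-1.\label{c}
\end{align}
\end{lemma}

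\begin{proof}
Write $S=S[u]$. Choose $\theta\in C_c^\infty((0,T);[0,1])$ with $|(1-\theta^2)S|_{n+1}<2^{-n}$. For a large integer $N$ put
\[
k=N^{n(n+2)},\qquad\mu=k^{1/2}/N,\qquad E_j=\e(kx_j+jNz)\quad(j=1,2).
\]
Implicit constants in this proof may depend on $u$, $\theta$ and $n$, but not on $N$.

\emph{The perturbation.} With $\mathbf e_1,\mathbf e_2$ the standard basis of $\R^2$, let $y=y^p+y^s$, where
\begin{align*}
y^p&=\frac{\mu\theta}{\pi k}\sum_j\partial_z\re(i\chi E_j)\,\mathbf e_j,\\
y^s&=\frac{\theta}{2\pi k\mu}\sum_j\nabla_h^\perp\re\big(i(S\cdot\mathbf e_j^\perp)E_j^*\big)=\frac\theta\mu\sum_j\re(A_jE_j^*).
\end{align*}
Here $A_j=(S\cdot\mathbf e_j^\perp)\mathbf e_j^\perp+O(k^{-1})$ in every $C^l$ norm. We have $\|y^p\|\lesssim k^{-1/2}$, $W[y^s]=0$ and
\[
w^p\coloneqq W[y^p]=2\mu\theta\sum_j\re(\chi E_j).
\]

\emph{The corrector.} We can write $y=\mu^{-1}\sum_j\re(B_jE_j)$, with $B_j$ bounded in every $C^l$ norm. Each $E_j$, and each nonconstant product of two of the functions $E_j,E_j^*$, has vertical frequency of modulus at least $N$. Since $k$ is a fixed power of $N$, integration by parts in $z$ shows that, in every $C^l$ norm,
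\[
\ov y=O(\mu^{-2}),\qquad\Sigma'\coloneqq\ov{(\wt u+\wt y)\otimes(\wt u+\wt y)}=\Sigma+O(\mu^{-2}).
\]
The matrix $\Sigma$ is uniformly positive definite on the support of $\theta$, and $\Sigma'=\Sigma$ elsewhere. So $\Gamma=\Sigma^{1/2}(\Sigma')^{-1/2}$, extended by the identity, is smooth and independent of $z$. It satisfies $\Gamma-\mathbb I=O(\mu^{-2})$ in every $C^l$ norm. We define
\[
u'=\ov v+\Gamma(\wt u+\wt y)=u+y+y^r,\qquad y^r=(\Gamma-\mathbb I)(\wt u+y)-\Gamma\ov y .
\]
Then $u'\in\mathcal A$. The left-hand side of \eqref{a} is $\lesssim\mu^{-1}N^nk^{1/2-1/n}=N^{-1}$. Moreover $w'=w+w^p+w^r$ with $w^r=W[y^r]$, and
\[
\|y^r\|\lesssim\mu^{-2},\qquad\|w^r/\chi\|\lesssim\|\nabla_hy^r\|\lesssim\mu^{-2}+k\mu^{-3}\to0\quad\text{as }N\to\infty .
\]

\emph{The products.} The difference $u'w'-uw=(u'-u)w'+u(w'-w)$ is the sum of the products of the five pairs
\[
(u'-u,\,w+w^r),\qquad(u,\,w^r),\qquad(y^p+y^r,\,w^p),\qquad(u,\,w^p),\qquad(y^s,\,w^p).
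\]
For each of the first three pairs $(G,G')$ we have $\|G\|\,\|G'/\chi\|\to0$. For the fourth, note that $\chi^*/\chi=-\e(-z)$. So $w^p$ and $w^p/\chi$ consist of at most eight Fourier modes, of size at most $\mu$ and frequency at least $k$, while $u$ is a fixed smooth function. Hence the first four pairs contribute $o(1)$ to \eqref{c} and to $|S[u']|_{n+1}$.

For the last pair, each mode of $w^p$ is multiplied in $\cB_\xi$ by a Fourier coefficient of $y^s$. Up to $o(\mu^{-1})$, the latter is bounded by $\mu^{-1}|\widehat S(\xi',t)|$ for some $\xi'$ with $|\xi'|\le|\xi|+1$. This proves \eqref{c} for large $N$.

Finally, $\chi S$ is real, so the non-oscillatory part of $y^sw^p/\chi$ is
\[
\frac{\theta^2}2\sum_j\Big(A_j+\frac{\chi^*}\chi A_j^*\Big)=\theta^2S+O(k^{-1}).
\]
The other terms oscillate at frequency at least $k$, and their Fourier coefficients at any fixed $\xi$ tend to zero. The same is true for $(F[u']-F[u])/\chi$, because $u'-u$ and $\partial_t(u'-u)$ tend to zero uniformly. Therefore $|S[u']-(1-\theta^2)S|_{n+1}\to0$, which gives \eqref{b}.
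\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition~\ref{prop:h}]
Start from $u_3=v$, and let $u_{n+1}$ be obtained from $u_n$ by Lemma~\ref{lem:step}. Put $w_n=W[u_n]$. By \eqref{a}, $u_n$ converges in the required norms to some $u$ which satisfies \eqref{class} and \eqref{Feq}. Let $w=W[u]$.

Fix $\xi$. By \eqref{b} and \eqref{c}, the functions $(t,\xi')\mapsto\widehat{u_n}(\xi-\xi',t)\widehat{w_n}(\xi',t)$ form a Cauchy sequence in $L^1((0,T);\ell^1)$. Their pointwise limit is the general term of \eqref{product}. So this series converges absolutely, and its sum is
\[
\lim_n\widehat{u_nw_n}(\xi)=\lim_n\big(\widehat{F[u_n]}(\xi)-\widehat{\chi S[u_n]}(\xi)\big)=\widehat{F[u]}(\xi)\qquad\text{in }L^1(0,T).
\]
Thus $uw=F[u]$, which lies in $L^\infty(B^{-1}_{\infty,\infty})$ because $u$ and $\partial_tu$ are bounded. Now \eqref{Feq} is the momentum equation in \eqref{HE}.
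\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
We construct a suitable $v$. Let $\mathcal V$ be the six-dimensional space of real mean-free trigonometric polynomials in $z$ of degree at most three, and let $\pi_{\mathcal V}$ be the orthogonal projection onto it. Let $Y^0$ be the affine path between the baroclinic parts of $v^0$ and $v^1$. For $y\in\mathcal V^2$ put
\[
Y=Y^0+t(T-t)\,y(z),\qquad\Sigma_Y=\ov{Y\otimes Y}.
\]
If $\Sigma_Y(x,t)$ is singular for some $0<t<T$, then $\omega\cdot Y(x,\cdot,t)=0$ for a unit vector $\omega$. In that case $y$ lies in the image of the smooth map
\[
\T^2\times(0,T)\times S^1\times\mathcal V\ni(x,t,\omega,y')\mapsto-\frac{\pi_{\mathcal V}(\omega\cdot Y^0)}{t(T-t)}\,\omega+y'\omega^\perp\in\mathcal V^2 .
\]
The domain has dimension $10<12$, so the image is a null set. We fix $y$ outside it.

We use the classical fact \cite{Yudovich} that the Euler equations on $\T^2$ with smooth data and smooth force have a global smooth solution. Let $(U^0,p^0)$ and $(U^1,p^1)$ solve
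\begin{equation}\label{2D}
\partial_tU+\nabla_h\cdot(U\otimes U+\Sigma_Y)+\nabla_hp=0,\qquad\nabla_h\cdot U=0,
\end{equation}
with $U^0(0)=\ov{v^0}$ and $U^1(T)=\ov{v^1}$. Interpolate between them with a smooth cutoff in time to obtain $(U,p)$. The error in \eqref{2D} has compact support in $(0,T)$, and it has mean zero because $U^0$ and $U^1$ have the same mean. So it equals $\nabla_h\cdot R$ for a smooth symmetric $R(x,t)$ with compact support in $(0,T)$. Choose $c\in C_c^\infty(0,T)$ with $c\,\mathbb I\ge R$, and put
\[
\Sigma=\Sigma_Y-R+c\,\mathbb I,\qquad v=U+\Sigma^{1/2}\Sigma_Y^{-1/2}Y .
\]
The matrix factor is the identity near $t=0$ and $t=T$. Hence $v$ is smooth, connects $v^0$ to $v^1$ and satisfies the hypotheses of Proposition~\ref{prop:h}. This proves the first claim.

For the second claim, define $Y$ with $v^1=v^0$. Then $\min_t\|Y\|_{L^2}>0$. For $A>0$, solve \eqref{2D} with $U(0)=\ov{v^0}$ and with $\exp(-2At)\Sigma_Y$ in place of $\Sigma_Y$. Put $v=U+\exp(-At)Y$. The vorticity equation bounds $\|\nabla_hU\|_{L^2}$ uniformly in $A$. Hence
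\[
\frac{\mathrm d}{\mathrm dt}\|v\|_{L^2}^2=\exp(-2At)\Big(2\int\Sigma_Y:\nabla_hU+\frac{\mathrm d}{\mathrm dt}\|Y\|_{L^2}^2-2A\|Y\|_{L^2}^2\Big)<0
\]
for all large $A$. Proposition~\ref{prop:h} gives solutions with the same energy as $v$. Different values of $A$ give different baroclinic energies, and so different solutions.
\end{proof}

\section{Conservation of energy}\label{sec:cons}

The idea is to regularise at different horizontal and vertical frequencies, and to eliminate $w$ from the flux across the vertical cutoff. In this section $\|\cdot\|_q$ is the norm of $L^q(\T^3\times(0,T))$, and $\Delta_j$, $j\ge0$, are the inhomogeneous Littlewood--Paley blocks in $x$ only. We write $P_K$ and $Q_N$ for smooth even Fourier cutoffs to horizontal frequencies at most $K$ and vertical frequencies at most $N$. Their symbols equal one near the origin. The operator $Q_N^2$ is convolution in $z$ with $\varphi_N=N\varphi(N\,\cdot)$, where $\varphi$ is an even Schwartz function on $\R$.

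\subsection{The vertical flux}

For $\zeta\in\R$ put $F^\zeta=F(x,z+\zeta)$ and $\delta F=F^\zeta-F$. The following symmetrisation is in the spirit of \cite{DR}.

\begin{lemma}\label{lem:flux}
Let $\mathbf U=(U,\Omega)$ be divergence-free with finitely many horizontal frequencies, and let $U\in L^3(\T^3)$ and $\Omega\in L^2(\T^3)$. Then
\begin{align*}
\int_{\T^3}U\cdot(\mathbf U\cdot\nabla)Q_N^2U&=\frac12\int_\R\int_{\T^3}\varphi_N(\zeta)\,\delta U\cdot(\delta U\cdot\nabla_h)U^\zeta\dd\zeta\\
&\quad+\frac14\int_\R\int_{\T^3}|\delta U|^2\Big(\varphi_N(\zeta)\,\nabla_h\cdot U^\zeta+\varphi_N'(\zeta)\int_0^\zeta\nabla_h\cdot U^{\zeta'}\dd\zeta'\Big)\dd\zeta .
\end{align*}
\end{lemma}

\begin{proof}
Both sides pass to the limit under mollification in $z$, so we may assume that $\mathbf U$ is smooth. The left-hand side is $\int\varphi_N(\zeta)I(\zeta)\dd\zeta$, where $I(\zeta)=\int U\cdot(\mathbf U\cdot\nabla)U^\zeta$. A translation and an integration by parts give $I(-\zeta)=-\int U\cdot(\mathbf U^\zeta\cdot\nabla)U^\zeta$. Since $\int U^\zeta\cdot(\delta\mathbf U\cdot\nabla)U^\zeta=0$, we obtain
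\[
I(\zeta)+I(-\zeta)=\int\delta U\cdot(\delta\mathbf U\cdot\nabla)U^\zeta=\int\delta U\cdot(\delta U\cdot\nabla_h)U^\zeta+\frac12\int\delta\Omega\,\partial_\zeta|\delta U|^2 .
\]
Multiply by $\frac12\varphi_N$, integrate by parts in $\zeta$, and insert $\delta\Omega=-\int_0^\zeta\nabla_h\cdot U^{\zeta'}\dd\zeta'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cons}}

\emph{Reduction.} We claim that in cases (i)--(iii) there are $(q,q_w)\in\{(3,3),(4,2)\}$ and $\beta\le\alpha$ satisfying \eqref{curve}, such that
\begin{equation}\label{hyp}
\|u\|_q\lesssim1,\qquad\|u(\cdot+y)-u\|_q\lesssim|y|^\alpha,\qquad\|\Delta_jw\|_{q_w}\lesssim2^{-j\beta}.
\end{equation}
We may assume that $\alpha<1$. In case (i) take $\beta=\alpha-1$, using $w=-\nabla_h\cdot\cI u$. In case (ii) take $\beta=0$. The last inequality in \eqref{curve} then reads $\alpha^2-3\alpha+1<0$, which is the hypothesis. In case (iii) we have $\|Q_{2^j}\Delta_jw\|_3\lesssim2^{-j\beta}$, and
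\[
\|(1-Q_{2^j})\Delta_jw\|_3\lesssim2^{-j}\|\partial_z\Delta_jw\|_3=2^{-j}\|\nabla_h\cdot\Delta_ju\|_3\lesssim2^{-j\alpha}.
\]
So we replace $\beta$ by $\min\{\alpha,\beta\}$. This preserves \eqref{curve}, whose last inequality reduces to $\alpha>\frac13$ when $\beta=\alpha$.

Since $\alpha+\beta>0$, the Cauchy--Schwarz inequality shows that the series \eqref{product} converge absolutely in $L^1(0,T)$. Hence $uw=\sum_ju\,\Delta_jw$, Fourier coefficient by Fourier coefficient.

\emph{The energy balance.} Put $U=P_Ku$, $\Omega=P_Kw$ and
\[
r_h=P_K(u\otimes u)-U\otimes U,\qquad r_v=P_K(uw)-U\Omega .
\]
The function $Q_NU$ has finitely many Fourier modes, which are absolutely continuous in time. The pressure does no work on it, because $\partial_zp=0$ and $\nabla_h\cdot\ov u=0$. Therefore
\begin{align*}
\frac12\frac{\mathrm d}{\mathrm dt}\|Q_NU\|_{L^2(\T^3)}^2&=\int r_h:\nabla_hQ_N^2U+\int r_v\cdot\partial_zQ_N^2U+\int U\cdot(\mathbf U\cdot\nabla)Q_N^2U\\
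&\eqqcolon\Pi_1+\Pi_2+\Pi_3 .
\end{align*}

\emph{The first two terms.} If $\psi_K$ is the kernel of $P_K$, the commutator identity of \cite{CET} can be written as
\begin{multline}\label{CET}
P_K(FG)-P_KF\,P_KG\\
=\frac12\iint\psi_K(y)\psi_K(y')\big(F(\cdot-y)-F(\cdot-y')\big)\big(G(\cdot-y)-G(\cdot-y')\big)\dd y\dd y'.
\end{multline}
It gives $\|r_h\|_{3/2}\lesssim K^{-2\alpha}$. As $\|\nabla_hU\|_3\lesssim K^{1-\alpha}$, we obtain $\|\Pi_1\|_{L^1(0,T)}\lesssim K^{1-3\alpha}$.

We decompose $r_v$ according to $w=\sum_j\Delta_jw$, and note that $1/q+1/q_w=1/q'$. For $2^j\le CK$, identity \eqref{CET} bounds the $j$-th term in $L^{q'}$ by $K^{-\alpha-1}2^{j(1-\beta)}$. For $2^j>CK$ we have $P_K\Delta_jw=0$, and only horizontal frequencies of $u$ comparable to $2^j$ contribute. This gives the bound $2^{-j(\alpha+\beta)}$. Summing, we find $\|r_v\|_{q'}\lesssim K^{-\alpha-\beta}$. Since $\|\partial_zQ_N^2U\|_q\lesssim N^{1-\alpha}$, it follows that
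\[
\|\Pi_2\|_{L^1(0,T)}\lesssim K^{-\alpha-\beta}N^{1-\alpha}.
\]

\emph{The third term.} Let $G$ be a product of two components of $\delta U$. For a horizontal shift $y$,
\[
\|G(\cdot+y)-G\|_{3/2}\lesssim\|\delta U\|_3\,\|U(\cdot+y)-U\|_3\lesssim|\zeta|^\alpha|y|^\alpha .
\]
Also $\|G\|_{3/2}\lesssim|\zeta|^\alpha$. Hence $\|\Delta_jG\|_{3/2}\lesssim|\zeta|^\alpha2^{-j\alpha}$, and for every $\zeta'$,
\[
\int_0^T\Big|\int_{\T^3}G\,\nabla_hU^{\zeta'}\Big|\dd t\lesssim|\zeta|^\alpha\sum_{2^j\le CK}2^{j(1-2\alpha)}.
\]
We insert this into Lemma~\ref{lem:flux} and use $\int(|\varphi_N|+|\zeta\varphi_N'|)|\zeta|^\alpha\dd\zeta\lesssim N^{-\alpha}$. Altogether,
\[
\Big\|\frac{\mathrm d}{\mathrm dt}\|Q_NP_Ku\|_{L^2(\T^3)}^2\Big\|_{L^1(0,T)}\lesssim K^{1-3\alpha}+K^{-\alpha-\beta}N^{1-\alpha}+N^{-\alpha}\sum_{2^j\le CK}2^{j(1-2\alpha)}.
\]
By \eqref{curve} we can choose $N=K^\vartheta$ with
\[
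\max\Big\{0,\frac{1-2\alpha}\alpha\Big\}<\vartheta<\frac{\alpha+\beta}{1-\alpha}.
\]
Then all three terms tend to zero as $K\to\infty$. Since $Q_NP_Ku(t)\to u(t)$ in $L^2(\T^3)$ for almost every $t$, the energy is constant. This proves (i)--(iii).

\emph{Case (iv).} We may assume that $s<1$. Mollify isotropically at scale $\epsilon$. Since $q\le3$ we have $2q'\ge q$, and interpolation with $L^\infty$ gives $\|u(\cdot+y)-u\|_{2q'}^2\lesssim|y|^{s(q-1)}$. Now use the analogue of \eqref{CET} and H\"older's inequality with exponents $q,2q',2q'$. The energy flux is bounded in $L^1(0,T)$ by a constant times $\epsilon^{-1}\epsilon^s\epsilon^{s(q-1)}=\epsilon^{sq-1}$, which tends to zero. \qed

{\footnotesize
\begin{thebibliography}{99}
\bibitem{BMT1} D.~W. Boutros, S.~Markfelder and E.~S. Titi. On energy conservation for the hydrostatic Euler equations: an Onsager conjecture. \emph{Calc. Var. Partial Differential Equations} 62 (2023), 219.
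\bibitem{BMT2} D.~W. Boutros, S.~Markfelder and E.~S. Titi. Nonuniqueness of generalised weak solutions to the primitive and Prandtl equations. \emph{J. Nonlinear Sci.} 34 (2024). arXiv:2305.14505.
\bibitem{BMT3} D.~W. Boutros, S.~Markfelder and E.~S. Titi. A generalized framework for $L^r$ convex integration and its application to geophysical models. arXiv:2606.12192.
\bibitem{Brenier} Y.~Brenier. Homogeneous hydrostatic flows with convex velocity profiles. \emph{Nonlinearity} 12 (1999).
\bibitem{BCV} T.~Buckmaster, M.~Colombo and V.~Vicol. Wild solutions of the Navier--Stokes equations whose singular sets in time have Hausdorff dimension strictly less than 1. \emph{J. Eur. Math. Soc.} 24 (2022).
\bibitem{CL} A.~Cheskidov and X.~Luo. Sharp nonuniqueness for the Navier--Stokes equations. \emph{Invent. Math.} 229 (2022).
\bibitem{CM} E.~Chiodaroli and M.~Mich\'alek. Existence and non-uniqueness of global weak solutions to inviscid primitive and Boussinesq equations. \emph{Comm. Math. Phys.} 353 (2017).
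\bibitem{CET} P.~Constantin, W.~E and E.~S. Titi. Onsager's conjecture on the energy conservation for solutions of Euler's equation. \emph{Comm. Math. Phys.} 165 (1994).
\bibitem{DS} C.~De~Lellis and L.~Sz\'ekelyhidi, Jr. The Euler equations as a differential inclusion. \emph{Ann. of Math.} 170 (2009).
\bibitem{DH} L.~De~Rosa and S.~Haffter. Dimension of the singular set of wild H\"older solutions of the incompressible Euler equations. arXiv:2102.06085.
\bibitem{DR} J.~Duchon and R.~Robert. Inertial energy dissipation for weak solutions of incompressible Euler and Navier--Stokes equations. \emph{Nonlinearity} 13 (2000).
\bibitem{GR} V.~Giri and R.-O. Radu. The Onsager conjecture in 2D: a Newton--Nash iteration. \emph{Invent. Math.} 238 (2024).
\bibitem{Gismondi} N.~Gismondi. Nontrivial integrable weak stationary solutions to active scalar equations with non-odd drift. arXiv:2601.14592.
\bibitem{Howarth} L.~Howarth. Concerning the effect of compressibility on laminar boundary layers and their separation. \emph{Proc. Roy. Soc. London Ser. A} 194 (1948).
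\bibitem{Isett} P.~Isett. A proof of Onsager's conjecture. \emph{Ann. of Math.} 188 (2018).
\bibitem{LX} T.~Luo and Z.~Xin. H\"older continuous solutions to the three-dimensional Prandtl system. arXiv:1804.04285.
\bibitem{MS} S.~M\"uller and V.~\v{S}ver\'ak. Convex integration for Lipschitz mappings and counterexamples to regularity. \emph{Ann. of Math.} 157 (2003).
\bibitem{NTWZ} \v{S}.~Ne\v{c}asov\'a, T.~Tang, E.~Wiedemann and L.~Zhu. Energy conservation and vanishing viscosity limit for the primitive equations. arXiv:2505.15658.
\bibitem{Yudovich} V.~I. Yudovich. Non-stationary flow of an ideal incompressible liquid. \emph{USSR Comput. Math. Math. Phys.} 3 (1963).
\bibitem{Zakharov} V.~E. Zakharov. Benney equations and quasiclassical approximation in the method of the inverse problem. \emph{Funct. Anal. Appl.} 14 (1980).
\end{thebibliography}}

\end{document}
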